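\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\Ay}{\widehat A_y}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\epf}{\hfill$\square$\medskip}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\title{\bf Multidimensional Fourier Quasicrystals\\ are Divisors of Unfolded Meromorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawton and Tsikh showed that the divisor of a real-rooted system of $n$ trigonometric polynomials on $\C^n$ with unfolded Newton polytopes is a Fourier quasicrystal, and asked whether their conditions are necessary. We show that the conditions become necessary and sufficient when one polynomial is replaced by a quotient: a measure on $\R^n$ with positive integer masses is a Fourier quasicrystal iff it is the divisor of a map $(h_1,\dots,h_{n-1},f/g)$ for which $(h,f)$ and $(h,g)$ are unfolded. The proof combines Wei's description by algebraic cycles with a new normal form for cycles in a torus. The denominator is unavoidable: for every $n\ge2$ there is a Delone Fourier quasicrystal with unit masses that is not the zero set of any $n$ trigonometric polynomials.
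\end{abstract}

\noindent{\bf 2020 Mathematics Classification 52C23; 32A60; 14C25; 14T20}

\section{Introduction}

A Fourier quasicrystal (FQ) is a measure $\mu=\sum_{\lambda\in\Lambda}m_\lambda\delta_\lambda$ on $\R^n$ with Fourier transform $\widehat\mu=\sum_{s\in S}a_s\delta_s$, where $\Lambda$ and $S$ are locally finite and $|\mu|$ and $|\widehat\mu|$ are tempered. Our concern is with positive integer masses $m_\lambda$. The natural candidates are the divisors $\mu_F$ of systems $F=(f_1,\dots,f_n)$ of trigonometric polynomials. Here $\mu_F$ counts, with multiplicity, the points of the zero set $\Lambda(F)\subset\C^n$.

For $n=1$, Kurasov and Sarnak \cite{KS} obtained nonperiodic FQs from stable polynomials, and Olevskii and Ulanovskii \cite{OU} proved that the FQs with positive integer masses are exactly the divisors of real-rooted trigonometric polynomials. For $n\ge2$, call $F$ \emph{unfolded} if every nonzero linear form on $\R^n$ attains its maximum at a single point on at least one of the Newton polytopes of the $f_j$. Using the residue formula of Gelfond and Khovanskii \cite{GK}, Lawton and Tsikh (\cite{LT1}, Theorem 2) showed that $\mu_F$ is a FQ if $F$ is unfolded, its polytopes have positive mixed volume, and $\Lambda(F)\subset\R^n$. They asked whether these conditions are necessary (\cite{LT1}, Question 2), and returned to the problem in \cite{LT2}.

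Later work replaced the $n$ equations by an algebraic variety. Alon, Kummer, Kurasov and Vinzant \cite{AKKV} constructed FQs as sections of Lee--Yang varieties. Wei \cite{Wei} proved that the FQs with positive integer masses are the sections of effective Lee--Yang cycles, and Alon and Kummer \cite{AK} independently treated uniformly discrete sets with unit masses. These theorems describe the support by some finite number of trigonometric equations, with no condition on their Newton polytopes. Moreover, the masses need not be the local colengths of any system of trigonometric equations vanishing on the support (\cite{Wei}, Proposition 11.4).

We show that square unfolded systems nevertheless account for all these measures, masses included. For $h=(h_1,\dots,h_{n-1})$, call the meromorphic map $(h,f/g)$ \emph{unfolded} if $(h,f)$ and $(h,g)$ are unfolded, and call
\begin{equation}\label{main}
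\mu_{h,f}-\mu_{h,g}
\end{equation}
its divisor. Theorem \ref{thmFQ} states that \emph{a measure on $\R^n$ with positive integer masses is a FQ iff it is the divisor of an unfolded meromorphic map.} The case $g=1$ contains the theorem of Lawton and Tsikh. For $n=1$ the statement reduces to that of Olevskii and Ulanovskii, since an entire quotient of trigonometric polynomials is a trigonometric polynomial \cite{Ritt}. For $n\ge2$ the denominator cannot be removed, even if multiplicities and Newton polytopes are ignored: Example \ref{ex} is a Delone FQ with unit masses whose support is not $\Lambda(F)$ for any system of $n$ trigonometric polynomials. Only the difference (\ref{main}) is required to be supported in $\R^n$. Its two terms may share nonreal zeros, and we do not know whether these can always be avoided.

The main step is Theorem \ref{thmcycle}, which gives the form (\ref{main}) for a class of algebraic cycles, with no assumption of positivity or reality. Wei's theorem is used once, to pass from a FQ to a cycle. Writing cycles as combinations of complete intersections is a classical theme \cite{CF}, and we begin with a toric form of the cone construction in Chow's moving lemma (\cite{Fulton}, \S11.4). The work lies in making the Newton polytopes unfolded.

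Section \ref{sec2} fixes notation and defines tame cycles. Section \ref{sec3} proves a generalized Poisson summation formula (PSF) for them. Section \ref{sec4} shows how to combine divisors into a single expression (\ref{main}), and how to remove certain directions in which a system fails to be unfolded. Section \ref{sec5} applies this to cycles. Section \ref{sec6} contains the characterization of FQs and the example, and Section \ref{sec7} states two open problems.

\section{Preliminary Results}\label{sec2}

From now on $n\ge2$, $e_\omega(z):=e^{2\pi i\,\omega\cdot z}$, and $\rho_m(x):=(e^{2\pi ix_1},\dots,e^{2\pi ix_m})$. Let $\Gamma$ be a finitely generated subgroup of $\R^n$ that spans $\R^n$, and let the rows of $M\in\R^{m\times n}$ be a basis of $\Gamma$. The ring $A:=\C[\Gamma]$ of trigonometric polynomials with frequencies in $\Gamma$ is identified, through $\psi:=\rho_m\circ M$, with the coordinate ring of the torus $T_\Gamma=\C^{*m}$. A tuple $F$ in $A$ has a zero set $Z(F)\subset T_\Gamma$, and $\Lambda(F)=\psi^{-1}(Z(F))$.

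We identify $\operatorname{Hom}(\Gamma,\R)$ with $\R^m$, and $y\in\R^n$ with the homomorphism $\omega\mapsto y\cdot\omega$, that is, with $My$. The subspace $V:=M\R^n$ lies in no rational hyperplane. For $u\in\R^m$ and $f\in A$, let $\deg_uf$ be the maximum of $u$ on the frequencies of $f$. The terms of this degree make up the \emph{top form} of $f$ at $u$. We say that $f$ is \emph{peaked at $u$} if its top form is a monomial $ce_\omega$, $c\neq0$. Put
\[
\tau(f):=\{0\}\cup\{y\in\R^n: f\text{ is not peaked at }y\},\qquad \tau(f_1,\dots,f_r):=\textstyle\bigcap_j\tau(f_j),
\]
and let $\tau_1(\cdot)$ be the set of unit vectors in $\tau(\cdot)$. The set $\tau(f)$ is a finite union of convex polyhedral cones, and $\tau(fg)=\tau(f)\cup\tau(g)$. Near $y\ne0$ it coincides with the corresponding set for the top form of $f$ at $y$. An $n$-tuple $F$ is unfolded iff $\tau(F)=\{0\}$.

Let $\Ay$ be the ring of formal sums $\sum_{\omega\in\Gamma}c_\omega e_\omega$ that have, for each real $c$, finitely many terms with $y\cdot\omega\ge c$. It is a domain, complete for $\deg_y$, and its units are the peaked series. Truncation shows that an ideal $I\subset A$ contains an element peaked at $y$ iff $I\Ay=\Ay$.

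For an algebraic set $X\subset T_\Gamma$, let $\trop X$ be the set of $u\in\R^m$ at which no element of its ideal $I(X)$ is peaked. Any ideal with zero set $X$ gives the same set. We use the following standard facts \cite{MS,Jonsson}.
\begin{enumerate}
\item[(T1)] If $X$ is irreducible of dimension $k$, then $\trop X$ is a finite union of $k$-dimensional rational convex cones.
\item[(T2)] The operation $\trop$ commutes with finite unions, products, closures of images under homomorphisms of tori, and preimages under surjective homomorphisms.
\item[(T3)] The directions in $\trop X$ are the limit directions at infinity of the amoeba $\Log X$, where $\Log x:=(\ln|x_1|,\dots,\ln|x_m|)$.
\end{enumerate}

\begin{defi}
An algebraic set $X$ is tame if $\trop X\cap V\subset\{0\}$. A cycle is tame if its components are, and a tuple $F$ is tame if $Z(F)$ is.
\end{defi}

Thus $F$ is tame iff it generates the unit ideal of $\Ay$ for every $y\in\tau_1(F)$. Unfolded systems are tame.

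\begin{prop}\label{discrete}
Let $X$ be tame, and for $x\in\C^m$ put $\Lambda_x:=\{\lambda\in\C^n:\rho_m(x+M\lambda)\in X\}$.
\begin{enumerate}
\item There is $C>0$ with $|\Im\lambda|\le C(1+|\Im x|)$ for all $x$ and all $\lambda\in\Lambda_x$.
\item Each $\Lambda_x$ is discrete. In particular $X$ has codimension at least $n$.
\end{enumerate}
\end{prop}
\pf 1. Otherwise the amoeba would have a limit direction in $V$.

2. By part 1, the set of $p\in X$ with $\Log p\in-2\pi\Im x+V$ is compact. The points $p$ of this set at which $X$ meets the local leaf $\lambda\mapsto p\,\psi(\lambda)$ in positive dimension form a closed subset, by semicontinuity of fibre dimension. If this subset were nonempty, $|\Log|^2$ would attain a maximum on it. That function is strictly plurisubharmonic along the leaves, so this contradicts the maximum principle on analytic sets. \epf

Let $X$ be tame and irreducible of codimension $n$. Define the measure $\mu_X:=\sum_{\lambda\in\Lambda_0}m_\lambda\delta_\lambda$ on $\C^n$, where $m_\lambda$ is the local degree at $M\lambda$ of the projection of $\rho_m^{-1}(X)$ along $M\C^n$. Extend the definition linearly to tame cycles of codimension $n$. Thus $\mu_X$ is the pullback $\psi^*X$ of intersection theory \cite{Chirka,Fulton}. It does not change if $\Gamma$ is enlarged and $X$ is pulled back.

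For a tame $n$-tuple $F$ we have $\mu_F=\mu_{[F]}$, where $[F]$ is the cycle of the complete intersection defined by $F$. This divisor depends only on the ideal $(F)$. For an $(n-1)$-tuple $h$, the system $(h,fg)$ is tame iff $(h,f)$ and $(h,g)$ are, and then
\begin{equation}\label{add}
\mu_{h,fg}=\mu_{h,f}+\mu_{h,g}.
\end{equation}

\section{Generalized PSF}\label{sec3}

For unfolded systems the following formula goes back to (\cite{LT1}, Theorem 1), and for Lee--Yang cycles to \cite{AKKV,Wei}. We include a proof because we need nonreal points. In their presence the coefficients can grow exponentially, as they do for $f_j=e^{2\pi iz_j}-2$. We write $\widehat\phi(z):=\int\phi(s)e^{-2\pi i\,s\cdot z}ds$.

\begin{theo}\label{thmPSF}
Let $X$ be a tame cycle of codimension $n$. Then $|\mu_X|$ is bounded on unit balls, and there are a set $S\subset\R^n$ with $O(1+R^m)$ points in $\{|s|\le R\}$ and numbers $a_s$ such that
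\begin{equation}\label{PSF}
\sum_\lambda m_\lambda\widehat\phi(\lambda)=\sum_{s\in S}a_s\phi(s),\qquad \phi\in C_c^\infty(\R^n).
\end{equation}
If $\mu_X$ is supported in $\R^n$, then it is a FQ.
\end{theo}
\pf For the first assertion we may take $X$ irreducible. The analytic set $\widetilde X:=\{(x,\lambda):\lambda\in\Lambda_x\}$ has pure dimension $m$ and discrete fibres over $\C^m$. Count the points of these fibres with their local degrees. The number of points of $\Lambda_x$ in a fixed ball is locally bounded in $x$ and $\Z^m$-periodic, and $\Lambda_{x+M\xi}=\Lambda_x-\xi$. With Proposition \ref{discrete}, this bounds the number of points of $\Lambda_x$ in all unit balls, locally uniformly in $x$.

If $\phi$ is supported in $\{|s|\le R\}$, then $|\widehat\phi(\lambda)|\le C_N(1+|\lambda|)^{-N}e^{2\pi R|\Im\lambda|}$ for every $N$. Hence
\[
\Theta_\phi(x):=\sum_{\lambda\in\Lambda_x}\widehat\phi(\lambda)
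\]
is continuous and $\Z^m$-periodic.

The volume of $\rho_m^{-1}(X)$ in a unit ball is bounded independently of the ball. Indeed, by Wirtinger's theorem it is the sum of the volumes of the coordinate projections, whose multiplicities are bounded almost everywhere by B\'ezout's theorem. The same bound holds for $\widetilde X$, which is a linear image of $\rho_m^{-1}(X)\times\C^n$.

Let $\chi$ be a smooth cutoff function equal to $1$ near $0$. Then $\Theta_\phi$ is the limit, as $r\to\infty$, of the direct images of the currents $\chi(\lambda/r)\widehat\phi(\lambda)[\widetilde X]$. Their $\bar\partial$-derivatives tend to zero by the volume bound and the decay of $\widehat\phi$. So $\Theta_\phi$ is entire. Integrating over a unit ball about $x$ gives $|\Theta_\phi(x)|\le C_\phi e^{2\pi CR|\Im x|}$, with $C$ as in Proposition \ref{discrete}. Therefore the Fourier coefficients $c_k(\phi)$ of $\Theta_\phi$ vanish for $|k|>CR$.

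For $\xi\in\R^n$ we have $\Theta_\phi(x+M\xi)=\Theta_{e_\xi\phi}(x)$, so the distribution $c_k$ satisfies $c_k(e_\xi\phi)=e_\xi(M^Tk)c_k(\phi)$. Differentiation in $\xi$ shows that $c_k$ is a multiple of $\delta_{M^Tk}$. It follows that $c_k=0$ unless $|k|\le C|M^Tk|$. Evaluation at $x=0$ gives (\ref{PSF}) and the bound on $S$.

Finally let $X$ be any tame cycle with $\mu_X$ supported in $\R^n$. Fix $\phi$ with $\phi(0)=1$ and apply (\ref{PSF}) to $\phi((\cdot-s)/\epsilon)$ with $\epsilon$ small. This gives $|a_s|\le\epsilon^n\sum|m_\lambda||\widehat\phi(\epsilon\lambda)|$, which is bounded independently of $s$ and $\epsilon\le1$. So $|\widehat{\mu_X}|$ is tempered. \epf

\section{Sums of Divisors}\label{sec4}

In this section and the next, $\Gamma$ is dense in $\R^n$. This can always be arranged by enlarging it.

\begin{defi}
A finite family in $A$ is general if $\dim\tau(f_1,\dots,f_r)\le n-r$ for any $r\le n$ of its members. $\D$ is the group generated by the divisors of general $n$-tuples.
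\end{defi}

A general $n$-tuple is unfolded, and $\tau_1(h)$ is finite for a general $(n-1)$-tuple $h$. The next result plays the role of a partition of unity on the sphere of directions.

\begin{prop}\label{patch}
Let $Y$ be a finite set of unit vectors. Let $I\subset A$ be an ideal that contains, for each unit vector $y\notin Y$, an element peaked at $y$. For $y\in Y$ let $f_y\in A\setminus\{0\}$ and let $U_y$ be a neighborhood of $y$ in the sphere. Let $L>0$. There are $\omega_y\in\Gamma$ such that, for every finite set $\mathcal C$ of nonzero convex polyhedral cones, some $f\in\sum_ye_{\omega_y}f_y+I$ satisfies:
\begin{enumerate}
\item $\deg_y(e_{-\omega_y}f-f_y)<-L$ for $y\in Y$;
\item $\tau_1(f)$ lies in the union of the sets $\tau(f_y)\cap U_y$ and finitely many hyperplanes, none of which contains a cone of $\mathcal C$.
\end{enumerate}
The same $\omega_y$ can be used for two given families $(f_y)$.
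\end{prop}
\pf Choose a small $\delta>0$ so that the caps $K_y:=\{\theta:\theta\cdot y\ge1-3\delta\}$ are disjoint and $K_y\subset U_y$. Let $\Sigma$ be the compact set of unit vectors $\theta$ with $\theta\cdot y\le1-2\delta$ for all $y\in Y$. Being peaked is an open condition on the direction. So Lebesgue's covering lemma gives $\epsilon\in(0,\delta/2)$ and finitely many $\theta_k\in\Sigma$ and $p_k\in I$ such that $p_k$ is peaked on the cap $\{\theta\cdot\theta_k\ge1-2\epsilon\}$, and the caps $\{\theta\cdot\theta_k\ge1-\epsilon\}$ cover $\Sigma$. For large $R$ put
\[
f:=\sum_ye_{\omega_y}f_y+\sum_ke_{\omega_k}p_k,\qquad \Big|\omega_y-\frac{Ry}{1-2\delta}\Big|<1,\quad|\omega_k-R\theta_k|<1,
\]
with $\omega_y,\omega_k\in\Gamma$. At $y\in Y$, all summands except the one indexed by $y$ have degree at most $R+O(1)$. This gives 1.

At any unit vector $\theta$, some summand has degree at least $(1-\epsilon)R-O(1)$. So a summand of maximal degree is either indexed by $y$ with $\theta\in K_y$, or indexed by $k$ with $p_k$ peaked at $\theta$. Suppose $f$ is not peaked at $\theta$. Then either $\theta\in\tau(f_y)\cap K_y$ for some $y$, or two summands have maximal degree, and at least one of them is indexed by some $k$. In the second case $\theta$ is orthogonal to the difference of a frequency of one summand and a frequency of the other.

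Fix $R$ and the $\omega_y$. Given $\mathcal C$, pick a nonzero vector in each of its cones. As $\Gamma$ is dense, the $\omega_k$ can be chosen successively so that all these differences are nonzero and are orthogonal to none of the chosen vectors. This gives 2. \epf

When part 1 holds with $L$ large, we say that $f$ \emph{approximates} $f_y$ at $y$. We always take for $\mathcal C$ the cones that make up the sets $\tau(\cdot)$ of subfamilies of the polynomials already chosen. The hyperplanes in part 2 then cut each of these cones in lower dimension.

\begin{prop}\label{exchange}
Let $h$ be a general $(n-1)$-tuple and let $(h,f')$ be tame. Suppose that for each $y\in\tau_1(h)$ there is a unit $u_y\in\Ay$ with $f\equiv u_yf'$ modulo $(h)\Ay$. Then $(h,f)$ is tame and
\[
\mu_{h,f}-\mu_{h,f'}=\mu_{h,p}-\mu_{h,q}\in\D.
\]
Here $p,q$ can be chosen so that $h$, and finitely many other given general families, remain general when $p$ and $q$ are adjoined.
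\end{prop}
\pf Tameness is clear. For $y\in Y:=\tau_1(h)$ choose $b,q_y\in A$ with $q_y$ peaked at $y$ and $q_y\equiv bf'$ modulo $(h)$. Then $bf+\sum c_jh_j=u_yq_y$ for some $c_j\in\Ay$. Truncating the $c_j$ gives $p_y\in A$, peaked at $y$, with $p_y\equiv bf$. Thus $p_yf'\equiv q_yf$ modulo $(h)$.

Apply Proposition \ref{patch} with $I=(h)$, first to $(p_y)$ and then to $(q_y)$. Use the same $\omega_y$, and take $U_y$ disjoint from $\tau(p_yq_y)$. The resulting $p,q$ preserve generality, and $pf'\equiv qf$ modulo $(h)$. Now use (\ref{add}). \epf

\begin{prop}\label{group}
Every element of $\D$ is the divisor of an unfolded meromorphic map.
\end{prop}
\pf Let $D=\sum\pm\mu_{F_i}$ with the $F_i$ general. Proposition \ref{exchange} with $f'=1$ replaces any one term by the difference of two terms, in which a chosen entry has been exchanged for new polynomials $p$ and $q$. Do this for the first entry of every term, then for the second entry of every resulting term, and so on. Keep the family $\mathcal P$ of all new polynomials general. Let $\mathcal P_j$ consist of those introduced in position $j$. By (\ref{add}),
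\[
D=\sum_\kappa(\mu_{\kappa,f_\kappa}-\mu_{\kappa,g_\kappa}),\qquad\kappa\in\mathcal P_1\times\dots\times\mathcal P_{n-1},
\]
where $f_\kappa,g_\kappa$ are products, possibly empty, of members of $\mathcal P_n$.

For $j<n$ let $h_j$ be the product of the members of $\mathcal P_j$. Then $\tau_1(h)$ is the disjoint union of the finite sets $\tau_1(\kappa)$. At $y\in\tau_1(\kappa)$, every member of $\mathcal P$ outside $\kappa$ is peaked. Let $b_\kappa$ be the product of the members of $\mathcal P_1\cup\dots\cup\mathcal P_{n-1}$ outside $\kappa$. Choose $\omega_y\in\Gamma$ with $|\omega_y-Ry|<1$, and put
\[
c_\kappa:=b_\kappa\sum_{y\in\tau_1(\kappa)}e_{\omega_y},\qquad f:=\sum_\kappa c_\kappa f_\kappa,\qquad g:=\sum_\kappa c_\kappa g_\kappa.
\]
For large $R$, both $f$ and $g$ are peaked at every point of $\tau_1(h)$, so $(h,f/g)$ is unfolded. Modulo $(\kappa)$ we have $f\equiv c_\kappa f_\kappa$ and $g\equiv c_\kappa g_\kappa$. Hence $\mu_{\kappa,f}-\mu_{\kappa,g}=\mu_{\kappa,f_\kappa}-\mu_{\kappa,g_\kappa}$. Summing over $\kappa$ gives $\mu_{h,f}-\mu_{h,g}=D$. \epf

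We next treat systems that fail to be unfolded in finitely many directions. Suppose that $\Gamma$ is the direct sum of a subgroup $\Gamma_0$ and $n-1$ infinite cyclic groups, and let $x_1,\dots,x_{n-1}\in A$ be the exponentials of their generators.

\begin{defi}
An $(n-1)$-tuple $h$ splits at $y\ne0$ if there are monomials $\sigma_j\in\C[\Gamma_0]$ such that:
\begin{enumerate}
\item in $\Ay$, each $h_j$ is a unit times a nonempty product of pairwise comaximal factors $\ell_{j,l}$ with top forms $x_j-c_{j,l}\sigma_j$, where $c_{j,l}\in\C^*$;
\item the frequencies $\xi_j$ of $\widetilde x_j:=x_j/\sigma_j$ are linearly independent over $\R$.
\end{enumerate}
\end{defi}

The numbers $c_{j,l}$ need not be distinct. If $h$ splits at $y$, then $\tau(h_j)$ coincides with $\xi_j^\perp$ near $y$, and $\bigcap_j\xi_j^\perp=\R y$.

\begin{prop}\label{split}
Let $h$ split at $y$.
\begin{enumerate}
\item Every tuple that approximates $h$ closely enough at $y$ splits at $y$.
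\item The ideal generated by $h$ and $J:=\det(\partial h_i/\partial x_j)$ contains an element peaked at $y$.
\item Let $\ell_1,\dots,\ell_{n-1}\in\Ay$ have top forms $\widetilde x_j-c_j$ with $c_j\in\C^*$. Then every $f\in\Ay$ that is invertible modulo $(\ell)$ is congruent to a unit modulo $(\ell)$.
\end{enumerate}
\end{prop}
\pf 1. Fix $j$ and put $P:=\prod_l\ell_{j,l}$. By comaximality $\sum_lb_lP/\ell_{j,l}=1$ for some $b_l\in\Ay$. So $\prod_l(\ell_{j,l}+b_l\theta)=P+\theta+\theta^2Q(\theta)$ for a polynomial $Q$ over $\Ay$. If $\deg_y\epsilon$ is sufficiently negative, iteration solves $\theta=\epsilon-\theta^2Q(\theta)$ with $\deg_y\theta=\deg_y\epsilon$. This factors $P+\epsilon$, and top forms and comaximality are preserved.

2. A maximal ideal of $\Ay$ containing $h$ contains exactly one factor $\ell_i$ of each $h_i$. Modulo this ideal, $J$ is a nonzero multiple of $\det(\partial\ell_i/\partial x_j)$. That determinant has top form $1$. Hence $(h,J)\Ay=\Ay$.

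3. Let $B\subset\Ay$ be the subring of series with frequencies in $\Gamma_0$. Write $\ell_j=\widetilde x_j-c_j+r_j$ with $\deg_yr_j<0$. Any $\eta\in B^{n-1}$ with top forms $c_j$ can be substituted for $\widetilde x$, and $\eta\mapsto c-r(\eta)$ is a contraction on the set of such $\eta$. Substituting its fixed point gives a ring retraction $\Ay\to B$ that kills $(\ell)$.

We can write $f=f(c)+\sum g_j(\widetilde x_j-c_j)$ with $f(c)\in B$ and $\deg_yg_j\le\deg_yf$. So $f\equiv f(c)-\sum g_jr_j$ modulo $(\ell)$. Iterating, we get $f\equiv f_0\in B$. The retraction maps $f$ to $f_0$, so $f_0$ is a unit. \epf

\begin{prop}\label{key}
Let $h$ be a general $(n-1)$-tuple and let $(h,f)$ be tame. Suppose that at each $y\in\tau_1(h)$ either $f$ is peaked or $h$ splits. Then $\mu_{h,f}\in\D$.
\end{prop}
\pf Let $Y$ be the set of $y\in\tau_1(h)$ at which $h$ splits. We replace the entries one at a time, so that the factorizations in the rings $\Ay$ become factorizations in $A$.

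\emph{Local models.} For $y\in Y$ let $\widetilde h_j$ be a monomial multiple of $h_j$ whose top form is a polynomial in $\widetilde x_j$ with nonzero constant term, of degree $d_j$. Put
\[
f_y:=f+e_\omega\sum_j\widetilde h_j\,(\widetilde x_j+\widetilde x_j^{-1}),\qquad y\cdot\omega>\deg_yf.
\]
Then $f_y\equiv f$ modulo $(h)$. The Newton polytope of the top form of $f_y$ has vertices $\omega+(d_j+1)\xi_j$ and $\omega-\xi_j$. So this top form is peaked at a generic vector orthogonal to any $n-2$ or fewer of the $\xi_j$. Thus any $n-1$ of the top forms of $h_1,\dots,h_{n-1},f_y$ are general, and for all $n$ together the set $\tau$ lies in $\R y$.

\emph{The last entry.} Apply Proposition \ref{patch} with $I=A$ to obtain $f'$ approximating $f_y$ at each $y\in Y$. Take $U_y$ so small that, within it, the sets $\tau$ of the $h_j$ and of $f_y$ are those of their top forms. By the previous paragraph and part 2 of Proposition \ref{patch}, the system $F=(h,f')$ has the following property:
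\begin{equation}\label{adapted}
\text{any $n-1$ entries of $F$ are general, and }\tau_1(F)\subset Y.
\end{equation}
At $y\in Y$ let $b\in\Ay$ be an inverse of $f$ modulo $(h)$. Then $e_{-\omega_y}f'=f_y+\epsilon\equiv(1+b\epsilon)f$, and $1+b\epsilon$ is a unit if the approximation is close. At the other points of $\tau_1(h)$, both $f$ and $f'$ are units. By Proposition \ref{exchange}, $F$ is tame and $\mu_F-\mu_{h,f}\in\D$.

\emph{The other entries.} For $j=1,\dots,n-1$ in turn, proceed as follows. Add factors equal to $1$, so that the factorizations of $h_j$ at all $y\in Y$ have the same length. For each $l$, use Proposition \ref{patch} with $I=A$ and small $U_y$ to construct $H_{j,l}$ approximating, at every $y\in Y$, a long truncation of the factor $\ell_{j,l}$ belonging to $y$. In $F$ replace $h_j$ by $h_j':=\prod_lH_{j,l}$.

The top forms at points of $Y$ change only by monomial factors, so (\ref{adapted}) persists for the same reason as before. At $y\in Y$, $h_j'$ is a unit times $h_j+\epsilon$, with $\deg_y\epsilon$ as negative as we please. Also $h_j$ is invertible modulo the other $n-1$ entries. So $h_j'$ is congruent to a unit times $h_j$ modulo those entries. At the remaining points of the set $\tau_1$ of those entries, $h_j$ and $h_j'$ are units by (\ref{adapted}). Proposition \ref{exchange} shows that $F$ stays tame and that $\mu_F$ is unchanged modulo $\D$.

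\emph{Conclusion.} By (\ref{add}), $\mu_{h',f'}$ is the sum of the divisors $\mu_{\kappa,f'}$ over the general tuples $\kappa=(H_{1,l_1},\dots,H_{n-1,l_{n-1}})$. Let $y\in\tau_1(\kappa)$. If $y\notin Y$, then $f'$ is a unit of $\Ay$. If $y\in Y$, no entry of $\kappa$ approximates $1$, so their top forms are monomial multiples of $\widetilde x_j-c_{j,l_j}$. Then $f'$ is congruent to a unit modulo $(\kappa)$ by Proposition \ref{split}. Comparing $f'$ with $1$ in Proposition \ref{exchange} gives $\mu_{\kappa,f'}\in\D$. \epf

\section{Algebraic Cycles}\label{sec5}

We move a tame variety along a one-parameter subgroup. On the variety that is swept out, the original one is a principal divisor. We need to choose the subgroup so that the branches at infinity split.

\begin{prop}\label{sweep}
Let $X$ be tame and irreducible of codimension $n$. After $\Gamma$ is replaced by a group containing it with finite index, and $X$ by its pullback, there are an algebraic set $W$ of pure codimension $n-1$, a rational function $\Phi$ on $W$, and $q_1,\dots,q_{n-1}\in I(W)$ such that:
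\begin{enumerate}
\item $\Phi$ is integral over the coordinate ring of $W$, and $\dv\Phi=X$;
\item $\trop W\cap V$ contains finitely many unit vectors, and $q$ splits at each of them.
\end{enumerate}
\end{prop}
\pf \emph{Step 1: the variety $W$.} Put $k:=m-n$, which is positive as $\Gamma$ is dense. Let $\mathcal E$ be the finite set of linear spans of the $k$-dimensional cones of $\trop X$. Since $SL(m,\Z)$ is Zariski dense in $SL(m,\R)$, there are torus coordinates $x_0,\dots,x_{n-1},w_1,\dots,w_k$ in which each $E\in\mathcal E$ is a graph
\[
E=\{(u_0,\dots,u_{n-1},v):u_j=\beta_j\cdot v\},\qquad\beta_j=\beta_j(E)\in\Q^k.
\]
On $X$ the $w_i$ are then algebraically independent, and each $x_j$ is algebraic over $\C(w)$.

Let $\Q(M)$ be the field generated by the entries of $M$. Fix $a^0\in\R^m$ with coordinates algebraically independent over $\Q(M)$. Let $a=(a_0,\dots,a_{n-1},\alpha)\in\Q^m$ be close to $a^0$. We shall impose finitely many conditions on how close, and none of them depends on $a$.

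Let $\iota:\C^*\to T_\Gamma$ be a one-parameter subgroup with direction $a$. As $\pm a\notin\trop X$, the map $X\times\C^*\to T_\Gamma$, $(p,\zeta)\mapsto p\,\iota(\zeta)$, is proper by (T3), and hence finite. Its image $W$ has dimension $k+1$, and $\trop W=\trop X+\R a$. Let $\Phi$ be the norm of $\zeta-1$. It is integral, and $\dv\Phi$ is the direct image of $X\times\{1\}$, which is $X$ (\cite{Fulton}, Proposition 1.4). This proves 1.

We have $a\notin V+E$ unless $V\oplus E=\R^m$. In the latter case let $u_E(a)\in E$ be determined by $u_E(a)+a\in V$. Since $X$ is tame, every nonzero vector of $\trop W\cap V$ is a positive multiple of one of the finitely many vectors
\[
y=u\pm a,\qquad u=\pm u_E(a).
\]
Fix $E$ and the sign, and suppose that this $y$ lies in $\trop W$. Let $v$ be the $w$-part of $u$, and let $v^0$ be the $w$-part of $\pm u_E(a^0)$. The map $u_E$ is linear, surjective and defined over $\Q(M)$. So the coordinates of $v^0$ are linearly independent over $\Q$, and $v$ is close to $v^0$.

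\emph{Step 2: the equations and their top forms.} For $1\le j\le n-1$ let $\pi_j$ be the projection to the coordinates $(x_0,x_j,w)$. Each $\pi_jE'$, $E'\in\mathcal E$, has codimension $2$ and does not contain $\pi_ja$. So the closure of $\pi_jW$ is an irreducible hypersurface. Let $q_j$ be its equation.

If $\pi_jE'\ne\pi_jE$, then $\pi_jy\notin\pi_jE'+\R\pi_ja$. To see this, note that the images of $E$ and $V$ in the plane $\R^{k+2}/\pi_jE'$ are both nonzero and together span it. As $a$ runs over $\R^m$, the pair $(u,y)$ runs over $E\times V$. So the determinant of the images of $y$ and $a$ is a nonzero polynomial in $a$ over $\Q(M)$. It does not vanish at or near $a^0$.

Consequently:
\begin{itemize}
\item[$(*)$] if a point close to $\pi_jy$ is written as $u'+s\,\pi_ja$ with $u'\in\pi_j(\trop X)$ and $s\in\R$, then $u'$ lies in $\pi_jE$ and is close to $\pi_ju$.
\end{itemize}
Put $\bar a_i:=a_i-\beta_i\cdot\alpha$, which is nonzero, and
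\[
\nu:=\bar a_j/\bar a_0,\qquad\alpha':=\alpha/\bar a_0,\qquad\sigma_j:=w^{\beta_j}(x_0w^{-\beta_0})^\nu.
\]
By $(*)$, near $\pi_jy$ the tropical hypersurface of $q_j$ lies in the hyperplane $\pi_j(E+\R a)$. This is the hyperplane on which $x_j$ and $\sigma_j$ have equal degree. So the top form of $q_j$ at $y$ is a monomial times a polynomial in $x_j/\sigma_j$ of some degree $d\ge1$, with nonzero constant term. The same top form occurs at all nearby points of that hyperplane.

The common kernel in $\R^m$ of the exponents of the $n-1$ monomials $x_j/\sigma_j$ is $E+\R a$, which meets $V$ in the line $\R y$. So their frequencies are linearly independent over $\R$. It remains to factor $q_j$.

\emph{Step 3: the roots.} We use McDonald's theorem \cite{McD,AI}. If $v^0$ has rationally independent coordinates, then every polynomial over $\C(w)$ splits over the field of fractional power series in $w$ that have bounded denominators and support in a translate of a rational cone on which $v^0$ is negative outside the origin. After factoring out leading terms, all conjugates of $x_0|_X$ and $x_j|_X$ therefore take the form
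\begin{equation}\label{puiseux}
c\,w^\beta\exp\epsilon(w),\qquad\epsilon(w)=\sum_{\gamma\in\Pi\setminus\{0\}}\epsilon_\gamma w^\gamma.
\end{equation}
Here $\Pi\subset\Q^k$ is a monoid generated by finitely many $\gamma$ with $\gamma\cdot v^0<0$. These finitely many series do not depend on $a$.

Let $\Gamma_0$ be the lattice of exponents of $(x_0,w)$. Choose an injective homomorphism $y':\Gamma_0\to\R$ close to the restriction of $y$, and let $K$ be the completion of $\C[\Gamma_0\otimes\Q]$ for $\deg_{y'}$. It is a complete valued field with residue field $\C$ and divisible value group, so it is algebraically closed. Every element of $K^*$ is the exponential of an element of the $\Q$-vector space $(\Gamma_0\otimes\Q)\oplus\C\oplus\mathfrak m$, where $\mathfrak m$ consists of the series of negative degree. In this space we denote the basis of $\Gamma_0$ by $\log x_0,\log w$.

By Step 2 and the Newton polygon, $q_j$ has exactly $d$ roots $x_j=\eta\in K$ of the same degree as $\sigma_j$. They are distinct because $q_j$ is irreducible. For such a root, $(x_0,\eta,w)$ is a generic point of the hypersurface. So
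\[
(x_0,\eta,w)=\exp(t\,\pi_ja)\cdot(x_0',x_j',w')
\]
for some logarithm $t$ and some generic $K$-point $(x_0',x_j',w')$ of the closure of $\pi_jX$. By $(*)$ the degree vector of this point lies in $\pi_jE$, and $v':=\deg_{y'}w'$ is close to $v^0$.

Hence the series (\ref{puiseux}) converge at $w'=\exp(\log w-t\alpha)$, and $x_0',x_j'$ are the values of two of them. Their exponents $\beta$ are $\beta_0,\beta_j$, because $v'$, like $v^0$, separates the finitely many exponents involved. Call their $\epsilon$-parts $\epsilon_0,\epsilon_j$, and put $\delta:=\epsilon_0(w')\in\mathfrak m$. The first coordinate gives
\[
\bar a_0t=\log x_0-\beta_0\cdot\log w-c-\delta
\]
for some $c\in\C$. Therefore
\[
(w')^\gamma=g^\gamma r^\gamma\exp\big((\gamma\cdot\alpha')\delta\big),\qquad g^\gamma:=e^{c\,\gamma\cdot\alpha'},\qquad r^\gamma:=w^\gamma(x_0w^{-\beta_0})^{-\gamma\cdot\alpha'}.
\]
The monomials $r^\gamma$ are distinct for distinct $\gamma$, and
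\begin{equation}\label{degs}
\deg_{y'}r^\gamma=\gamma\cdot v',\qquad\deg_yr^\gamma=\gamma\cdot v.
\end{equation}

The equation $\delta=\sum\epsilon_{0,\gamma}g^\gamma r^\gamma\exp((\gamma\cdot\alpha')\delta)$ has a unique solution in $\mathfrak m$, found by iteration. This solution is a series in the $g^\gamma r^\gamma$ whose coefficients are polynomials in $\alpha'$. The second coordinate now gives, for some $C\in\C^*$,
\begin{equation}\label{root}
\eta=C\sigma_j\exp\big(\epsilon_j(w')-\nu\delta\big)=\sigma_j\sum_{\gamma\in\Pi}C\,\theta_\gamma(\alpha',\nu)\,g^\gamma r^\gamma,\qquad\theta_0=1.
\end{equation}
The $\theta_\gamma$ are polynomials that depend only on $\epsilon_0$ and $\epsilon_j$.

\emph{Step 4: separation of the roots.} Take two of the roots and write $\eta-\eta'=\sigma_j\sum_\gamma D_\gamma r^\gamma$. By (\ref{root}), the numbers $D_\gamma$ are the values at one point of a sequence of elements of the Noetherian ring
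\[
\C[C,C',\alpha',\nu]\otimes\C[\Pi]\otimes\C[\Pi].
\]
The point depends on $a$, but the sequence belongs to a finite list that does not. The ideal generated by each sequence is generated by finitely many of its terms. So there is a finite set $\Pi_0\subset\Pi$, independent of $a$, such that $\eta\ne\eta'$ forces $D_\gamma\ne0$ for some $\gamma\in\Pi_0$.

For $v$ near $v^0$, all $\gamma\in\Pi$ with $\gamma\cdot v\ge\min_{\gamma'\in\Pi_0}\gamma'\cdot v$ lie in one fixed finite set. On this set $v^0$ is injective, and hence so is every nearby $v$. Thus, for $a$ close to $a^0$, the maximum of $\gamma\cdot v$ over $\{\gamma:D_\gamma\ne0\}$ is attained exactly once. By (\ref{degs}), $\eta-\eta'$ is peaked at $y$.

Now fix $a$. Replace $\Gamma_0$ by $N^{-1}\Gamma_0$, where $N$ clears the denominators for all $j$, $E$ and both signs. Pull back $X$, $W$ and $\Phi$ to the corresponding unramified cover. By (\ref{degs}), the series (\ref{root}) belong to $\Ay$. The relation $q_j(x_0,\eta,w)=0$ is an identity of formal series, so it holds there too.

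The $d$ elements $x_j-\eta$ have top forms $x_j-C\sigma_j$. They are pairwise comaximal, since their differences are units. Their product divides $q_j$, and comparison of top forms shows that the quotient is peaked at $y$. So $q$ splits at $y$. \epf

\begin{theo}\label{thmcycle}
Let $X$ be a tame cycle of codimension $n$, with arbitrary integer coefficients, in any torus $T_\Gamma$. Then there are trigonometric polynomials $h_1,\dots,h_{n-1},f,g$ such that $(h,f)$ and $(h,g)$ are unfolded and $\mu_X=\mu_{h,f}-\mu_{h,g}$.
\end{theo}
\pf We may enlarge $\Gamma$, and $\D$ grows with it. By Proposition \ref{group} it suffices to show that $\mu_X\in\D$ for irreducible $X$, after such an enlargement. Take $W,\Phi,q$ from Proposition \ref{sweep}, and let $Y$ be the set of unit vectors in $\trop W\cap V$.

Apply Proposition \ref{patch} with $I=I(W)$ and small $U_y$, successively for $j=1,\dots,n-1$. This gives $h_j\in I(W)$ approximating $q_j$ at every $y\in Y$. By Proposition \ref{split}, $h$ splits at these points. It is general by part 2 of Proposition \ref{patch}, because at each $y\in Y$ the $\xi_j$ are independent. In particular $\tau_1(h)$ is a finite set containing $Y$.

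For $y\in\tau_1(h)$ let $\omega_y\in\Gamma$ satisfy $|\omega_y-Ry|<1$. For large $R$ and every $c\in\C$, the system $(h,\sum e_{\omega_y}-c)$ is unfolded. By Proposition \ref{discrete}, all fibres of $\sum e_{\omega_y}$ on $Z(h)$ have dimension at most $m-n$. So $Z(h)$ has pure codimension $n-1$, and the components of $W$ are among its components. Extend $\Phi$ by $1$ to the other components.

We choose $s_y\in A$, peaked at $y$, for each $y\in\tau_1(h)$. If $y\in Y$, take $s_y\in(h,J)$ as in Proposition \ref{split}. The scheme defined by $h$ is smooth where $s_y\ne0$, so the integral function $\Phi$ is regular there. After replacing $s_y$ by a power, there is $f_y\in A$ with $f_y=s_y\Phi$ on every component of $Z(h)$. If $y\notin Y$, take $s_y\in I(W)$. Then the same identity holds with $f_y:=s_y$. Increase $R$ if necessary, and put
\[
f:=\sum_ye_{\omega_y}f_y,\qquad g:=\sum_ye_{\omega_y}s_y.
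\]
Then $(h,g)$ is unfolded, $f$ is peaked at each point of $\tau_1(h)\setminus Y$, and $f=g\Phi$ on $Z(h)$.

By Proposition \ref{discrete}, $g$ vanishes identically on no component of $Z(h)$. So on each component of $W$ some $s_y$ with $y\in Y$ is not identically zero. Hence that component has multiplicity one in the scheme defined by $h$. By (\cite{Fulton}, Lemma 1.7.2),
\[
[h,f]-[h,g]=\dv\Phi=X.
\]
In particular $Z(h,f)=Z(h,g)\cup X$ is tame. Proposition \ref{key} applies to both $(h,f)$ and $(h,g)$, and so $\mu_X\in\D$. \epf

\section{Fourier Quasicrystals}\label{sec6}

Call an $n$-plane in $\R^N$ positive if it is the range of an $N\times n$ matrix with positive maximal minors. We use the following part of Wei's classification (\cite{Wei}, \S1.3, ``Classification and support equations'', with the definitions in \S2).

\begin{quote}
Let $\mu$ be a nonzero FQ on $\R^n$ with positive integer masses. Then there are a matrix $L\in\R^{N\times n}$ with positive maximal minors and an effective algebraic cycle $X'$ of codimension $n$ in $\C^{*N}$ with these properties. The amoeba of the support of $X'$ meets no positive $n$-plane outside the origin, and $\mu$ is the pullback of $X'$ by $\rho_N\circ L$, counted with local intersection degrees.
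\end{quote}

\begin{theo}\label{thmFQ}
Let $\mu=\sum_{\lambda\in\Lambda}m_\lambda\delta_\lambda$, where $\Lambda\subset\R^n$ is nonempty and locally finite and the $m_\lambda$ are positive integers. Then $\mu$ is a FQ iff there are trigonometric polynomials $h_1,\dots,h_{n-1},f,g$ such that $(h,f)$ and $(h,g)$ are unfolded and
\[
\mu=\mu_{h,f}-\mu_{h,g}\quad\text{on }\C^n.
\]
\end{theo}
\pf Sufficiency is Theorem \ref{thmPSF} for the tame cycle $[h,f]-[h,g]$.

For necessity take $L$ and $X'$ as above. The positive planes form an open subset of the Grassmannian. So the amoeba of $X'$ avoids an open cone around $L\R^n\setminus\{0\}$. By (T3), for each $y\ne0$ some Laurent polynomial vanishing on $X'$ is peaked at $Ly$.

Let $\Gamma$ be generated by the rows of $L$. Then $\rho_N\circ L=\jmath\circ\psi$ for an embedding of tori $\jmath:T_\Gamma\to\C^{*N}$. A polynomial peaked at $Ly$ restricts to an element of $A$ peaked at $y$. So the preimage of the support of $X'$ is tame, and has codimension at least $n$ by Proposition \ref{discrete}. Therefore $X:=\jmath^*X'$ is a well-defined tame cycle of codimension $n$. By functoriality of pullbacks, $\mu=\psi^*X=\mu_X$. Now apply Theorem \ref{thmcycle}. \epf

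The next example shows that $n$ equations do not suffice without a denominator, even to describe the support.

\begin{example}\label{ex}
Let $b_1,b_2\in\R^n$ have $\ell^1$-norms less than $1$, and let their $2n$ entries be algebraically independent over $\Q$. Put $b_j:=b_2$ for $j>2$, and
\[
f_j(z):=2\sin(2\pi z_j)-\sin(2\pi\,b_j\cdot z),\qquad F:=(f_1,\dots,f_n),\qquad\Lambda:=\Lambda(F)\cup(\tfrac14+\Z)^n.
\]
Then
\begin{enumerate}
\item $\Lambda$ is a Delone subset of $\R^n$, and $\sum_{\lambda\in\Lambda}\delta_\lambda$ is a FQ;
\item $\Lambda\ne\Lambda(G)$ for every system $G$ of $n$ trigonometric polynomials, whatever its frequencies and multiplicities.
\end{enumerate}
\end{example}
\noindent Proof of 1. The system $F$ is a variant of (\cite{LT1}, Example 2). If $y\ne0$ and $|y_j|$ is maximal, then $|b_j\cdot y|<|y_j|$, so $f_j$ is peaked at $y$. Thus $F$ is unfolded.

For $r\ge0$ the strip $|\Im\zeta|\le r$ is the full preimage under $\sin$ of a filled ellipse, or a segment, centered at $0$. So $f_j(z)=0$ implies $|\Im z_j|\le|b_j\cdot\Im z|$. It follows that all zeros of $F$ are real.

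At these zeros $|\sin2\pi z_j|\le1/2$. So they stay away from $(\frac14+\Z)^n$, and the Jacobian matrix of $F$ is uniformly diagonally dominant there. Hence they are simple and uniformly discrete. The claim follows from Theorem \ref{thmPSF} and the classical PSF.

\medskip\noindent Proof of 2. Let $\Gamma$ be generated by $\Z^n,b_1,b_2$, and use the evident basis. The maximal minors of $M$ are linearly independent over $\Q$. By the Cauchy--Binet formula, any $n$ rationally independent elements of $\Gamma$ are independent over $\R$. Hence
\begin{equation}\label{rk}
\rank(\Gamma\cap U)\le\dim U\quad\text{for every subspace }U\subsetneq\R^n.
\end{equation}
We have $\Lambda=\psi^{-1}(X)$, where $X\subset\C^{*(n+2)}$ is the union of the surfaces $Z(F)$ and $\{x_1=\dots=x_n=i\}$. These surfaces meet in exactly four points. Let $p$ be one of them.

Suppose $\Lambda=\Lambda(G)$, where $G$ has frequencies in $\Gamma'\supset\Gamma$. Let $M',\psi'$ belong to $\Gamma'$, let $\pi:T_{\Gamma'}\to T_\Gamma$ be the projection, and let $P$ be a connected component of $\pi^{-1}(p)$. We claim that \emph{if $Y\supset P$ is irreducible of codimension at most $n$, then $Y\cap\psi'(\C^n)$ is Zariski dense in $Y$.}

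We use the main theorem of Gallinaro \cite{Gal}. Let $E\subset\C^N$ be a linear subspace lying in no rational hyperplane, and let $Y\subset\C^{*N}$ be an irreducible variety. Suppose that, for every quotient torus, the dimensions of the image of $Y$ in it and of the image of $E$ in its Lie algebra add up to at least the dimension of that torus. Then $\exp(E)$ meets $Y$.

Take $E=M'\C^n$. A quotient torus corresponds to a subgroup $\Delta\subset\Gamma'$. If $\Delta$ spans $U\subset\R^n$, the image of $E$ has dimension $\dim U$. The image of $Y$ has codimension at most $n$. It also contains the image of $P$, whose codimension is $\rank(\Delta\cap\Gamma)$. By (\ref{rk}), the image of $Y$ has codimension at most $\dim U$ in all cases. This is the required inequality.

For density we use the Rabinowitsch trick, as in \cite{Gal}. Let $r$ be a Laurent polynomial that does not vanish identically on $Y$. Replace $E$ by $E\times\C$, and $Y$ by the graph of $r$ over $Y\setminus Z(r)$. For $\Delta^+\subset\Gamma'\oplus\Z$ put $\Delta:=\Delta^+\cap\Gamma'$. In passing from $\Delta$ to $\Delta^+$, the rank and the dimension of the image of the linear space increase by the same amount, and the dimension of the image of the variety does not decrease. So the hypothesis still holds, and $\psi'(\C^n)$ meets $Y\setminus Z(r)$. This proves the claim.

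The sets $Z(G)$ and $\pi^{-1}(X)$ have the same intersection with $\psi'(\C^n)$, and all their components have codimension at most $n$. By the claim, a component of either set that contains $P$ lies in the other set. So the two sets coincide near a generic point of $P$.

Compose $G$ with a local holomorphic section of $\pi$ through such a point. This exhibits the two-dimensional germ $(X,p)$ as the zero set of $n$ holomorphic functions of $n+2$ variables. The local ring they define is a complete intersection of depth $2$. By Hartshorne's theorem \cite{Har}, a local ring of depth at least $2$ has connected punctured spectrum. But $(X,p)$ is the union of two surface germs that meet only at $p$. This is a contradiction. \epf

\section{Research Questions}\label{sec7}

\begin{question}
In Theorem \ref{thmFQ}, can $(h,f)$ and $(h,g)$ both be chosen real-rooted?
\end{question}
A positive answer would make every FQ with positive integer masses the difference of two of the FQs constructed in \cite{LT1}. Our proof does not give this. It controls the auxiliary systems only as $|\Im z|\to\infty$, and it introduces common zeros along the singular locus of $W$, which need not be real.

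\begin{question}
Which FQs admit a representation with $g=1$?
\end{question}
Example \ref{ex} shows that one obstruction is the failure of local connectedness in codimension one, and that it can occur at a point of the complex variety away from the compact torus. It would be interesting to read such obstructions from the coefficients $a_s$.

\begin{thebibliography}{99}
\bibitem{AK} L. Alon and M. Kummer, A characterization of uniformly discrete crystalline measures with unit weights, arXiv:2611.24286.
\bibitem{AKKV} L. Alon, M. Kummer, P. Kurasov and C. Vinzant, Higher dimensional Fourier quasicrystals from Lee--Yang varieties, Invent. Math. 239 (2025), 321--376.
\bibitem{AI} F. Aroca and G. Ilardi, A family of algebraically closed fields containing polynomials in several variables, Comm. Algebra 37 (2009), 1284--1296.
\bibitem{Chirka} E. M. Chirka, Complex Analytic Sets, Kluwer, 1989.
\bibitem{CF} L. Claborn and R. Fossum, Generalizations of the notion of class group, Illinois J. Math. 12 (1968), 228--253.
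\bibitem{Fulton} W. Fulton, Intersection Theory, 2nd ed., Springer, 1998.
\bibitem{Gal} F. P. Gallinaro, Exponential sums equations and tropical geometry, Selecta Math. 29 (2023); arXiv:2203.13767.
\bibitem{GK} O. A. Gelfond and A. G. Khovanskii, Toric geometry and Grothendieck residues, Mosc. Math. J. 2 (2002), 99--112.
\bibitem{Har} R. Hartshorne, Complete intersections and connectedness, Amer. J. Math. 84 (1962), 497--508.
\bibitem{Jonsson} M. Jonsson, Degenerations of amoebae and Berkovich spaces, Math. Ann. 364 (2016), 293--311.
\bibitem{KS} P. Kurasov and P. Sarnak, Stable polynomials and crystalline measures, J. Math. Phys. 61 (2020), 083501.
\bibitem{LT1} W. M. Lawton and A. K. Tsikh, Multidimensional Fourier quasicrystals I. Sufficient conditions, arXiv:2302.07464.
\bibitem{LT2} W. M. Lawton and A. K. Tsikh, Fourier quasicrystals on $\R^n$, J. Geom. Anal. 35 (2025); arXiv:2403.08659.
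\bibitem{MS} D. Maclagan and B. Sturmfels, Introduction to Tropical Geometry, Amer. Math. Soc., 2015.
\bibitem{McD} J. McDonald, Fiber polytopes and fractional power series, J. Pure Appl. Algebra 104 (1995), 213--233.
\bibitem{OU} A. Olevskii and A. Ulanovskii, Fourier quasicrystals with unit masses, C. R. Math. 358 (2020), 1207--1211.
\bibitem{Ritt} J. F. Ritt, On the zeros of exponential polynomials, Trans. Amer. Math. Soc. 31 (1929), 680--686.
\bibitem{Wei} D. Wei, Fourier quasicrystals with positive integer masses are sections of Lee--Yang cycles, arXiv:2610.10652.
\end{thebibliography}

\end{document}
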